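\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lk}{\operatorname{lk}}

\title[Convex plumbings from necklaces]{Convex plumbings \\ from necklaces of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli, Riolo and Slavich proved that a plumbing of disc bundles over surfaces of large enough genus is a convex submanifold of a closed hyperbolic four-manifold, with linear volume bounds. We give a short proof, under a slightly weaker hypothesis on the genera. All the Euler numbers come from one cycle of eight facets in a polytope made of eight right-angled 120-cells.
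\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question raised by Martelli, Riolo and Slavich \cite{MRS2}. Manifolds are smooth, oriented and connected unless we say otherwise.

\begin{quest}
Which compact $n$-manifolds with boundary occur as convex submanifolds of closed hyperbolic $n$-manifolds?
\end{quest}

A submanifold $M\subset W$ is \emph{convex} if each arc in $M$ can be deformed inside $M$, with fixed endpoints, to a geodesic. The interior of $M$ then carries a geometrically finite structure that covers $W$. The main theorem of \cite{MRS2} provides many examples with $n=4$, and our aim is to prove it more simply.

\subsection*{Plumbings}
Take a finite connected graph, possibly with loops and multiple edges. Label each vertex with integers $e_i$ and $g_i\geq 0$, and each edge with a sign. The associated \emph{plumbing} is made of one disc bundle per vertex, with Euler number $e_i$ and base of genus $g_i$. These bundles are plumbed once per edge, so that the bases cross with the given sign \cite[Section 4.6.2]{GS}. We write $v_i$ for the valence of a vertex, a loop counting twice.

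\begin{teo}\label{main:teo}
Let $M$ be a plumbing, or a $\partial$-connected sum of plumbings, such that
$$g_i\geq 2 \qquad\text{and}\qquad g_i\geq 2\big(|e_i|+v_i\big)+1$$
for all $i$. Then $M$ embeds as a convex submanifold of a closed hyperbolic four-manifold $W$, with
$$\Vol(M)<3580\sum_i g_i \qquad\text{and}\qquad \Vol(W)<2^{120}\,\Vol(M).$$
\end{teo}

This contains the theorem of \cite{MRS2}, whose hypothesis is $g_i\geq 2(|e_i|+v_i+1)$. The disc bundle with $e=1$ and $g=3$ recovers the main four-dimensional result of \cite{MRS1}; here it consists of thirty-two 120-cells.

\subsection*{Related work}
The proof in \cite{MRS2} extends the method of \cite{MRS1}, which was later adapted to cusped manifolds by Riolo and Rizzi \cite{RR}. It builds a surface with corners and two kinds of 3-manifolds with corners, joins them into a singular 3-complex, and thickens this complex. One must then exclude concave angles, make the facets embedded, bound their complexity, and evaluate a formula of Gromov -- Lawson -- Thurston \cite{GLT} at the vertices of a pleated surface. We need none of these steps, and we use no result of \cite{MRS1,MRS2}.

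Several ideas below are borrowed. The use of manifolds with corners tessellated by 120-cells, and the plumbing along \emph{islands} of sixteen 120-cells, come from \cite{M,MRS1,MRS2}. Polyhedra bounded by a necklace of hyperplanes go back to \cite{GLT} and Kuiper \cite{Ku}. Anan'in and Chiovetto \cite{AC} use right-angled ones, and find the Euler number by following curves along the necklace. Our count with symmetric push-offs is akin to the formula of \cite{GLT} and to the Lacher -- Sumners formula for the writhe of a lattice polygon \cite{LS}. Proposition \ref{close:prop} is a variant of the colouring method \cite{V,M}, in the spirit of Scott's reflection argument \cite{Sc} and of the canonical completion of Haglund and Wise \cite{HW}.

\subsection*{Outline of the construction}
We use two convex polytopes: the union $Q$ of the eight 120-cells around an edge, and the union $Z$ of the sixteen around a vertex. We select three cycles of facets in them, called \emph{necklaces}, and glue copies of the polytopes along these facets by coordinate reflections. This produces disc bundles directly.

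Two of the necklaces are planar: one serves to raise the genus and the other to plumb. The third is twisted by a quarter of a turn, so that four copies of it contribute $\pm1$ to the Euler number. Finally, we close up with a colouring in which the colours may be permuted along loops. This works for every manifold with corners tessellated by 120-cells, whatever its facets look like.

\section{Preliminaries}

\subsection{Manifolds with corners}\label{corners:subsection}
A \emph{hyperbolic manifold with corners} is locally isometric to an intersection of pairwise orthogonal half-spaces of $\matH^4$. The 3- and 2-dimensional faces of a polytope are its \emph{facets} and \emph{ridges}.

\begin{lemma}\label{glue:lemma}
Glue isometrically in pairs some facets of finitely many compact right-angled polytopes in $\matH^4$. Suppose that no three paired facets of a polytope have a common point, and that each ridge between two paired facets belongs to a cycle of four ridges with trivial return map. The result is a hyperbolic manifold with corners, bounded by the unpaired facets.
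\end{lemma}
\begin{proof}
A point lying in $l\leq 2$ paired facets is identified with $2^l-1$ other such points. Their neighbourhoods fit together like the $2^l$ sectors cut by $l$ orthogonal hyperplanes. The unpaired facets through the point are orthogonal to the paired ones, so they continue across them as pairwise orthogonal hyperplanes.
\end{proof}

Corners can be rounded without losing convexity. Let $M$ be a compact manifold with corners inside a closed hyperbolic 4-manifold. Near a point of $\partial M$, let $d_1,\ldots,d_m$ be the distances from the half-spaces defining $M$; these are convex functions. The sum $f=\sum_t\exp(-1/d_t)$, with $\exp(-1/0)=0$, is well defined, smooth and convex on a thin neighbourhood of $M$, and it vanishes exactly on $M$. For small $\epsilon>0$ the set $\{f\leq\epsilon\}$ is therefore a smooth locally convex copy of $M$, of slightly larger volume. Locally convex implies convex \cite[Corollary I.1.3.7]{CEG}.

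To recognise $M$ we use the theory of regular neighbourhoods \cite[Chapter 3]{RS} and two classical facts. First, a regular neighbourhood of a closed locally flat surface in a PL 4-manifold is a disc bundle \cite{W}; if the surface has transverse double points, it is the corresponding plumbing. Second, PL homeomorphic compact smooth 4-manifolds are diffeomorphic \cite{Ce,HM}.

\subsection{The polytopes $Q$ and $Z$}
Let $C$ be the regular right-angled 120-cell. Its facets are dodecahedra and its volume is $34\pi^2/3$. A \emph{cell} is a copy of $C$.

We work in the Klein model, so that polytopes are also Euclidean convex polytopes in $\matR^4$. Place $C$ in the orthant $x_1,\ldots,x_4\geq0$ with a vertex at the origin. Let $A_j$ be its facet in $\{x_j=0\}$, and let $\rho_j$ be the reflection that changes the sign of $x_j$. By repeated doubling we get the right-angled polytopes
$$Q=\bigcup_{\rho\in\langle\rho_1,\rho_2,\rho_3\rangle}\rho(C),\qquad Z=Q\cup\rho_4(Q).$$
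Since $C$ is regular, $Z$ is preserved by all signed permutations of the coordinates.

A facet $F\neq A_1,A_2,A_3$ of $C$ extends to a facet of $Q$, that we also call $F$. For $j\leq3$, the extension is preserved by $\rho_j$ if $F$ is adjacent to $A_j$, and lies in $\{x_j>0\}$ otherwise. Taking absolute values of the coordinates folds $Q$ and $Z$ onto $C$, and sends each facet onto a facet. In particular two extensions meet if and only if the original facets do.

\begin{lemma}\label{disjoint:lemma}
The following hold.
\begin{enumerate}
\item Let two facets of $Q$ or $Z$ be both preserved by some of the reflections $\rho_j$. If they meet, they meet in the common fixed set of these reflections.
\item Let $F,G$ be facets of $C$ that do not contain a given vertex. If each of the four facets at that vertex is adjacent to $F$ or to $G$, then $F\cap G=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
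For (1), average the orbit of a common point. For (2), we may suppose that the vertex is the origin. Then $F$ and $G$ lie in hyperplanes $\langle a,x\rangle=1$ and $\langle b,x\rangle=1$. By hypothesis $a_j=0$ or $b_j=0$ for each $j$, so $\langle a,b\rangle=0$ and $a\neq b$. But distinct facets that meet are orthogonal, which in the Klein model means $\langle a,b\rangle=1$.
\end{proof}

\subsection{Closing up}
The next result makes no assumption on the facets of $M$.

\begin{prop}\label{close:prop}
Let $M$ be a hyperbolic manifold with corners obtained by pairing isometrically some facets of finitely many cells. Then $M$ embeds isometrically in a closed hyperbolic manifold $W$ with $\Vol(W)\leq2^{120}\,\Vol(M)$.
\end{prop}
\begin{proof}
As $C$ is regular, each pairing extends uniquely to an isometry between the two cells, which is locally the reflection in their common facet. A \emph{state} of a cell $c$ is any subset $\sigma$ of its 120 facets. Take one copy $(c,\sigma)$ of $c$ for each state, and glue every facet $F$ of $(c,\sigma)$ as follows.
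\begin{itemize}
\item If $F$ is paired in $M$ with a facet of $c'$, glue $(c,\sigma)$ in the same way to $(c',\sigma')$, where $\sigma'$ is the reflection of $\sigma$.
\item If $F\subset\partial M$, glue $(c,\sigma)$ to $(c,\sigma\triangle\{F\})$ by the identity of $F$. Here $\triangle$ is the symmetric difference.
\end{itemize}

Pick a point $x\in c$. Let $G_1,\ldots,G_m$ be the unpaired facets of $c$ through $x$, and let $H\cong(\matZ/2)^l$ be the group generated by the reflections in the paired ones. A small ball $U\subset M$ around $x$ is the union of the corners of the cells $h(c)$ with $h\in H$. The gluings of the first kind produce disjoint copies $U_\sigma$ of $U$, one for each state $\sigma$ of $c$, where the corner of $h(c)$ has state $h(\sigma)$.

The group $H$ preserves the hyperplane of $G_t$, and
$$h(\sigma)\triangle\{h(G_t)\}=h\big(\sigma\triangle\{G_t\}\big).$$
So the gluings of the second kind attach $U_\sigma$ to $U_{\sigma\triangle\{G_t\}}$ along the whole of this hyperplane. Since $G_1,\ldots,G_m$ are distinct, the $U_\sigma$ assemble in groups of $2^m$ into hyperbolic balls.

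We have built a closed, possibly disconnected, hyperbolic manifold of volume $2^{120}\,\Vol(M)$. It is oriented by giving $(c,\sigma)$ the orientation of $c$ times $(-1)^{|\sigma|}$. The cells with empty state form an embedded copy of $M$, and we let $W$ be the component that contains it.
\end{proof}

\section{The construction}

\subsection{Three necklaces}\label{necklaces:subsection}
A \emph{necklace} in $Q$ or $Z$ is a cyclic sequence of facets $F_1,\ldots,F_n$, with $n$ even, together with reflections $r_1,\ldots,r_n\in\{\rho_1,\rho_2,\rho_3\}$, such that
\begin{itemize}
\item two distinct facets of the sequence meet exactly when they are consecutive;
\item $r_i$ preserves $F_{i-1}$, $F_i$ and $F_{i+1}$.
\end{itemize}
Its \emph{core} $\gamma$ is the closed polygonal curve through the Euclidean barycentres of $F_1,\ F_1\cap F_2,\ F_2,\ F_2\cap F_3,\ldots$, oriented in this order. Note that $r_i$ fixes $\gamma\cap F_i$ pointwise.

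\subsubsection*{The flat necklaces}
The plane $\Pi=\{x_2=x_3=0\}$ meets $C$ in the pentagon $A_2\cap A_3$. Name the facets of $C$ that cut its sides, in cyclic order,
$$A_1,\quad F_1,\quad F_2,\quad F_3,\quad F_4=A_4.$$
The section $\Pi\cap Q$ is a hexagon and $\Pi\cap Z$ is an octagon. The facets that cut their sides are preserved by $\rho_2$ and $\rho_3$. By Lemma \ref{disjoint:lemma}-(1) they form a necklace of length 6 in $Q$ and one of length 8 in $Z$, with $r_i=\rho_2$ for all $i$. We call these \emph{flat}, and number them starting with $F_1,F_2,F_3$. Their cores are the boundaries of the two sections, hence unknotted.

\subsubsection*{The twisted necklace}
We keep $F_1,\ldots,F_4$, and return from $F_4$ to $F_1$ around the back of the dodecahedron $A_1$. Label each face of $A_1$ with the facet of $C$ that cuts it, and choose $F_5,\ldots,F_8$ as in Figure \ref{dodecahedron:fig}. We need two properties of this choice:
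\begin{itemize}
\item in the sequence of faces $F_4,F_5,F_6,F_7,F_8,F_1$, the adjacent pairs are exactly the consecutive ones;
\item among $F_5,\ldots,F_8$, only $F_5$ is adjacent to $A_3$ and only $F_8$ to $A_2$.
\end{itemize}
To check them without the figure, represent the faces by the cyclic permutations of $(0,\pm1,\pm\varphi)$, where $\varphi$ is the golden ratio. Adjacent faces are those with scalar product $\varphi$, and we take
$$\begin{array}{llll}
A_2=(1,\varphi,0), & A_3=(-1,\varphi,0), & F_1=(0,1,\varphi), & F_4=(0,1,-\varphi),\\[2pt]
F_5=(-\varphi,0,-1), & F_6=(-1,-\varphi,0), & F_7=(1,-\varphi,0), & F_8=(\varphi,0,1).
\end{array}$$

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.75]
\foreach \k in {0,...,4}{
 \coordinate (a\k) at ({126+72*\k}:0.8);
 \coordinate (b\k) at ({126+72*\k}:1.7);
 \coordinate (c\k) at ({90+72*\k}:2.1);
 \coordinate (d\k) at ({90+72*\k}:3.3);
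}
\fill[gray!25] (0,0) circle (3.6);
\fill[white] (d0)--(d1)--(d2)--(d3)--(d4)--cycle;
\fill[gray!25] (a0)--(b0)--(c1)--(b1)--(a1)--cycle;
\fill[gray!25] (a1)--(b1)--(c2)--(b2)--(a2)--cycle;
\fill[gray!25] (a3)--(b3)--(c4)--(b4)--(a4)--cycle;
\fill[gray!25] (b4)--(c4)--(d4)--(d0)--(c0)--cycle;
\fill[gray!25] (b2)--(c2)--(d2)--(d3)--(c3)--cycle;
\draw (a0)--(a1)--(a2)--(a3)--(a4)--cycle;
\draw (d0)--(d1)--(d2)--(d3)--(d4)--cycle;
\draw (c0)--(b0)--(c1)--(b1)--(c2)--(b2)--(c3)--(b3)--(c4)--(b4)--cycle;
\foreach \k in {0,...,4}{ \draw (a\k)--(b\k); \draw (c\k)--(d\k); }
\draw[line width=2pt] (a4)--(a0);
\node at (0,0) {$A_2$};
\node at (90:1.3) {$A_3$};
\node at (162:1.3) {$F_1$};
\node at (234:1.3) {$F_8$};
\node at (18:1.3) {$F_4$};
\node at (54:2.2) {$F_5$};
\node at (270:2.2) {$F_7$};
\node at (342:3.12) {$F_6$};
\end{tikzpicture}
\end{center}
\caption{The dodecahedron $A_1$, with $F_6$ as the outer face. The eight cells of $Q$ surround the thick edge.}
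\label{dodecahedron:fig}
\end{figure}

\begin{lemma}
The facets $F_1,\ldots,F_8$ of $Q$ form a necklace, with
$$r_1=r_2=r_3=\rho_2,\qquad r_4=\rho_3,\qquad r_5=r_6=r_7=r_8=\rho_1.$$
\end{lemma}
\begin{proof}
Among $F_1,\ldots,F_4$ only consecutive facets meet, as in the flat necklace. The same holds among $F_4,\ldots,F_8,F_1$ by Lemma \ref{disjoint:lemma}-(1) applied to $\rho_1$. The facets $F_5,\ldots,F_8$ are adjacent to $A_1$, while $F_3$ is adjacent to $A_2,A_3,F_4$ and $F_2$ is adjacent to $A_2,A_3,F_1$. Lemma \ref{disjoint:lemma}-(2), applied at the two ends of the edge $A_1\cap A_2\cap A_3$, shows that $F_3$ and $F_2$ are disjoint from $F_5,\ldots,F_8$.

Finally, $\rho_2$ preserves $F_8,F_1,\ldots,F_4$, while $\rho_3$ preserves $F_3,F_4,F_5$ and $\rho_1$ preserves $F_4,\ldots,F_8,F_1$.
\end{proof}

We call this necklace \emph{twisted}. To locate its core $\gamma$, consider
$$O=\partial Q\cap\{x_1,x_2,x_3\geq0\}.$$
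Radial projection from the barycentre of $Q$ shows that $O$ is a 3-ball, bounded by the three lunes $L_j=O\cap\{x_j=0\}$. The barycentres that define $\gamma$ lie in $O$ and are fixed by the symmetries of their faces. So $\gamma$ runs along the arc $L_2\cap L_3$ from the barycentre of $F_1$ to that of $F_4$, and comes back inside $L_1$. We conclude that
\begin{equation}\label{sides:eq}
\gamma\subset\partial O,\text{ and the interiors of $L_2$ and $L_3$ lie on opposite sides of $\gamma$.}
\end{equation}
In particular $\gamma$ lies on a 2-sphere in $\partial Q$, and is unknotted.

The facet $F_2$ is not adjacent to $A_4$, so it is the same polyhedron in $Q$ and in $Z$. Thus the three necklaces share $F_2$, its ridges $F_1\cap F_2$ and $F_2\cap F_3$, and the reflections $r_1=r_2=r_3=\rho_2$.

\subsection{The 4-manifold with corners $M^{e,v,g}$}\label{M:subsection}
Fix integers $e$, $v\geq0$ and $g\geq2$ such that $s=g-1-2|e|-2v$ is non-negative. Form a cyclic list $P_1,\ldots,P_k$ consisting of
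\begin{itemize}
\item $|e|$ copies of $Q$ with the twisted necklace,
\item $v$ copies of $Z$ with the flat necklace,
\item $s$ copies of $Q$ with the flat necklace.
\end{itemize}
The list is not empty because $g\geq2$. Take four copies $P_j^{ab}$ of each $P_j$, with $a,b\in\{0,1\}$. Using the map $r_i$, glue the facet $F_i$
$$\begin{array}{ll}
\text{of } P_j^{0b}\text{ to that of }P_j^{1b} & \text{if $i$ is odd},\\[3pt]
\text{of } P_j^{a0}\text{ to that of }P_j^{a1} & \text{if $i$ is even and $i\neq2$},\\[3pt]
\text{of } P_j^{a0}\text{ to that of }P_{j+1}^{a1} & \text{if $i=2$}.
\end{array}$$
Call the result $M^{e,v,g}$.

The cycle of a ridge $F_i\cap F_{i+1}$ visits four polytopes, one with each superscript, and its return map is $(r_ir_{i+1})^2=\mathrm{id}$. By Lemma \ref{glue:lemma} the space $M^{e,v,g}$ is a hyperbolic manifold with corners, and it is clearly connected. Each $r_i$ reverses the orientation of $F_i$, so we orient $M^{e,v,g}$ by giving \emph{all} the polytopes the orientation of $\matR^4$. The gluings respect the cells, whose number is
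\begin{equation}\label{cells:eq}
32|e|+64v+32s\leq32(g-1).
\end{equation}

\begin{prop}\label{bundle:prop}
The manifold $M^{e,v,g}$ is a disc bundle over a closed oriented surface $S$ of genus $g$.
\end{prop}
\begin{proof}
In each polytope, take the cone over the core from the barycentre. Since $r_i$ fixes $\gamma\cap F_i$, these discs glue to a closed connected surface $S$. We orient it by giving the disc in $P_j^{ab}$ the sign $(-1)^{a+b}$. If the necklace of $P_j$ has length $n$, its four copies contribute $4-2n+n=4-n$ to the Euler characteristic. Hence $\chi(S)=-4|e|-4v-2s=2-2g$.

The gluing maps are linear, so the barycentric subdivisions of the polytopes triangulate $M^{e,v,g}$. The faces not contained in the boundary are the polytopes, the facets $F_i$ and the ridges $F_i\cap F_{i+1}$. Their barycentres span $S$, and the remaining vertices span the boundary. Therefore $M^{e,v,g}$ is the union of a regular neighbourhood of $S$ and a collar of the boundary, glued along their common frontier.

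It remains to see that $S$ is locally flat at its vertices. At the barycentre of a polytope its link is the core, which is unknotted. At that of a facet or a ridge, the pair of links is $(S^0*S^2,\,S^0*S^0)$ or $(S^1*S^1,\,S^1)$, which is also unknotted.
\end{proof}

\subsection{The Euler number}
We compute $S\cdot S$ by intersecting $S$ with a cycle that represents $4[S]$.

\begin{lemma}\label{link:lemma}
Each of the three necklaces contains a 1-cycle $\gamma^*$, disjoint from the core $\gamma$, with the following properties.
\begin{enumerate}
\item In each $F_i$ it consists of four arcs going from $F_{i-1}$ to $F_{i+1}$, which are permuted by $r_i$. The arcs in $F_2$ are the same for the three necklaces.
\item The linking number $\lk(\gamma,\gamma^*)$ in the boundary of the polytope is $0$ for the flat necklaces and $\pm1$ for the twisted one.
\end{enumerate}
\end{lemma}
\begin{proof}
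For a flat necklace, cut the boundary of the polytope with the four planes $\{x_2=\pm\epsilon,\ x_3=\pm\epsilon\}$, where $\epsilon>0$ is small. The four curves bound discs disjoint from $\Pi$, so the linking number is zero.

The twisted necklace splits into the three pieces
$$N_2=F_1\cup F_2\cup F_3,\qquad N_3=F_4,\qquad N_1=F_5\cup F_6\cup F_7\cup F_8,$$
numbered so that $r_i=\rho_j$ on $N_j$. In each of the three ridges $F_i\cap F_{i+1}$ that separate them, mark a generic orbit of $\langle r_i,r_{i+1}\rangle$. The signs of $(x_1,x_2,x_3)$ at the four marked points are
$$(\pm,\pm,+)\text{ in }F_8\cap F_1,\qquad(+,\pm,\pm)\text{ in }F_3\cap F_4,\qquad(\pm,+,\pm)\text{ in }F_4\cap F_5.$$

Each end of $N_j$ contains two marked points with $x_j>0$. We join the two ends by two arcs in $N_j\cap\{x_j>0\}$ that connect these points and cross each intermediate ridge once. The first arc has signs $(+,+,+)$ throughout. The second changes signs twice, transversely, as follows:
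$$\begin{array}{lll}
\text{in }N_2: & (-,+,+)\to(-,+,-)\to(+,+,-), & \text{both times in }F_1;\\[2pt]
\text{in }N_3: & (+,-,+)\to(-,-,+)\to(-,+,+), & \text{both times in }F_4;\\[2pt]
\text{in }N_1: & (+,+,-)\to(+,+,+)\to(+,-,+), & \text{in }F_5\text{ and then in }F_8.
\end{array}$$
These arcs exist because the facets are convex, $F_1$ and $F_4$ are preserved by $\rho_1,\rho_2,\rho_3$, the facet $F_5$ by $\rho_3$, and $F_8$ by $\rho_2$. In $F_2$ we take the two arcs to be $\{x_2=\epsilon,\ x_3=\pm\epsilon\}$.

Let $\gamma^*$ be the sum, over $j$, of these two arcs and their images under $\rho_j$. One arc ends and one begins at each marked point, so $\gamma^*$ is a cycle, and it satisfies (1). It misses $\gamma$ because $\gamma\cap N_j\subset\{x_j=0\}$.

The first arcs lie in the interior of $O$. The reflected arcs, and the second arcs in $N_2$ and $N_3$, always have a negative coordinate among $x_1,x_2,x_3$ and so avoid $O$. The second arc in $N_1$ enters $O$ through the interior of $L_3$ and leaves through that of $L_2$. By \eqref{sides:eq}, a disc in $\partial O$ bounded by $\gamma$ therefore meets $\gamma^*$ exactly once, transversely. Hence $\lk(\gamma,\gamma^*)=\pm1$.
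\end{proof}

\begin{prop}
The Euler number of $M^{e,v,g}$ is $\pm e$.
\end{prop}
\begin{proof}
In each $P_j^{ab}$ take a cone over $\gamma^*$ from an interior point, with the sign $(-1)^{a+b}$. By Lemma \ref{link:lemma}-(1) the boundaries cancel, and we get a 2-cycle $S^*$. A ridge $F_1\cap F_2$ is a properly embedded disc that meets $S$ once and $S^*$ four times, always with the same sign. Since $[S]$ generates $H_2(M^{e,v,g};\matZ)$, we have $[S^*]=4[S]$.

The cycles $S$ and $S^*$ meet only in the interiors of the polytopes, and their intersection number in each polytope is $\lk(\gamma,\gamma^*)$. This number is the same in all $4|e|$ twisted polytopes: they all have the orientation of $\matR^4$, and the sign $(-1)^{a+b}$ affects both cycles. The flat polytopes contribute zero. Thus
$$4\,S\cdot S=S\cdot S^*=\pm4|e|.\qedhere$$
\end{proof}

From now on we give $M^{e,v,g}$ an orientation for which its Euler number is $e$.

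\subsection{The plumbing $M$}
The \emph{islands} of $M^{e,v,g}$ are the $v$ polytopes $P_j^{00}$ with $P_j=Z$. They are pairwise disjoint, since only polytopes with different superscripts touch. The surface $S$ meets each island in $\Pi\cap Z$.

Let $\Pi'=\{x_1=x_4=0\}$. The facets of $Z$ that meet $\Pi$ fold onto facets of $C$ adjacent to $A_2$ and $A_3$, and those that meet $\Pi'$ fold onto facets adjacent to $A_1$ and $A_4$. None of them contains the origin. By Lemma \ref{disjoint:lemma}-(2), \emph{these two cycles of facets are disjoint}.

\begin{prop}\label{plumbing:prop}
Every $M$ as in Theorem \ref{main:teo} is a hyperbolic manifold with corners obtained by pairing some facets of at most $32\sum_i g_i$ cells.
\end{prop}
\begin{proof}
Suppose first that $M$ is a plumbing. Take $M^{e_i,v_i,g_i}$ for each vertex, and assign its islands to the $v_i$ ends of edges at that vertex. For each edge, identify the two islands by a signed permutation of the coordinates that exchanges $\Pi$ and $\Pi'$. The two base surfaces now cross transversely at the origin. Composing with $\rho_2$ if necessary, we make the identification orientation-preserving. Composing further with $\rho_1\rho_2$ if necessary, which reverses the orientations of both planes but not that of $Z$, we give the crossing the prescribed sign.

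In each polytope the paired facets now form one cycle or two disjoint ones. Lemma \ref{glue:lemma} therefore still applies, and we have an oriented hyperbolic manifold with corners. As in Proposition \ref{bundle:prop}, the barycentres of its interior faces span the union of the base surfaces, and the manifold is a regular neighbourhood of this union. So it is the plumbing $M$.

For $\partial$-connected sums, let $B$ be the facet of $C$ opposite to $A_1$. Each $A_j$, and each facet onto which a paired facet folds, is at most two adjacencies away from $A_1$. Seen from the centre of $C$, the centres of adjacent facets form an angle $\pi/5$, so none of these facets meets $B$. Hence $B$ is a dodecahedral facet of each of our polytopes, disjoint from all the paired facets. Every plumbing has at least two such facets, and has connected boundary. We obtain the $\partial$-connected sum by arranging the plumbings in a row and gluing these dodecahedra by orientation-reversing isometries.

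All the identifications respect the cells, and \eqref{cells:eq} bounds their number.
\end{proof}

\subsection{Volume estimates}
By Proposition \ref{plumbing:prop},
$$\Vol(M)\leq32\cdot\frac{34\pi^2}{3}\sum_i g_i<3580\sum_i g_i.$$
Proposition \ref{close:prop} embeds $M$ in a closed hyperbolic manifold $W$ with $\Vol(W)\leq2^{120}\,\Vol(M)$. Now round the corners of $M$ inside $W$ as in Section \ref{corners:subsection}. We obtain a smooth convex submanifold, whose volume is larger by an arbitrarily small amount. The first estimate persists and the second becomes strict. This proves Theorem \ref{main:teo}. \qed

\end{document}
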